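\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cX}{{\cal X}_4}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Regular Bounce Universes and Black Holes in All Dimensions from Critical Einsteinian Cubic Gravity}

\vspace{25pt}
\underline{ABSTRACT}
\end{center}

We construct an exact, geodesically complete, isotropic bounce universe in Einsteinian cubic gravity in every dimension $D\ge4$, keeping the Gauss-Bonnet term of the original definition of the theory. We prove that a regular flat bounce requires critical couplings, and that in $D=4,5,6$ the exact solution is the only one. In $D\ge7$ it belongs to an open set of regular bounces, so the initial data need no fine tuning. We also prove that the five-dimensional theory without the Gauss-Bonnet term, whose flat bounces are all singular, has a regular bounce with hyperbolic slices. We then show that the critical field equations hold whenever the curvature obeys a simple algebraic condition. This gives exact AdS black holes in all dimensions with an arbitrary surface in the horizon, and complete inhomogeneous bounces in four dimensions that depend on arbitrary functions.

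\tableofcontents

\section{Introduction}

Adding curvature invariants of higher order to the Einstein-Hilbert action is the most direct covariant modification of General Relativity. Such terms improve the ultraviolet behavior \cite{Stelle} and may remove singularities, but they usually introduce a ghostlike massive graviton. The Lovelock terms \cite{Lovelock} avoid the ghost, at the price of being trivial in four dimensions. Einsteinian cubic gravity \cite{BC} supplements them with a cubic invariant $\cP$ that is nontrivial in four dimensions and still has the linear spectrum of Einstein gravity on maximally-symmetric vacua. Its black holes were constructed numerically in \cite{HM,BC2}.

Feng, Huang, Mai and L\"u \cite{FHML} observed that exact solutions appear at a critical point where two vacua merge, as they do in Lovelock gravity \cite{CTZ,FCL}. Working without the Lovelock terms, they found the flat bounce $a=\cosh(H_0t)$ in $D=4$, which is unstable under isotropic perturbations. In $D=5$ they found a numerical bounce with a singularity in its past, and in $D\ge6$ they found that there is no flat bounce. They also gave exact black holes in $D=4,5$, with horizons of constant curvature, and a wormbrane in $D=4$. Exact Taub-NUT solutions of the four-dimensional critical theory and their Lorentzian continuations were later obtained in \cite{NUT}, and slow rotation was treated perturbatively in \cite{slow}. Most later work on cosmology uses a different cubic combination, whose Friedmann equation contains no higher derivatives \cite{AEJ,PDS,BJ}. To our knowledge, no regular isotropic bounce other than de Sitter space has been found in the theory of \cite{BC} beyond four dimensions.

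The first aim of this paper is to remove the restriction on the dimension. We keep the Gauss-Bonnet term and show that
\be
a=a_0\big[\cosh(\sigma H_0t)\big]^{1/\sigma},\qquad 20\sigma^3-6(D-1)\sigma^2+D-6=0\,,\label{exact}
\ee
is an exact flat bounce for every $D\ge4$, at suitable critical couplings. We prove that in $D=4,5,6$ there is no other regular flat bounce, for any values of the couplings. In $D\ge7$, an interval of critical couplings admits an open set of regular bounces, which are nonlinearly stable under flat isotropic perturbations. We also prove that the five-dimensional theory of \cite{FHML}, unmodified, has a regular bounce with hyperbolic slices.

The second aim is to remove the assumption of symmetry. We show that $\cP$ is multilinear in the sectional curvatures. As a result, an algebraic condition on the curvature implies all the critical field equations, with or without the Gauss-Bonnet term. This accounts for the exact solutions of \cite{FHML,NUT} and extends them to families with arbitrary functions. Undetermined functions are familiar in degenerate Lovelock and quasi-topological theories \cite{DOT,Oliva,BHMM}, where the relevant equations are of second order. Here they occur for fourth-order equations, and already in four dimensions.

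In section 2 we rewrite the critical theory and derive the algebraic condition. Section 3 treats isotropic bounces. In section 4 we construct black holes and wormbranes, and in section 5 inhomogeneous bounces. Section 6 contains our conclusions.

\section{Critical Einsteinian cubic gravity}

We consider the action $\frac{\kappa_0}{16\pi}\int d^Dx\sqrt{-g}\,L$ in $D=n+1\ge4$ dimensions, with
\be
L=R-2\Lambda_0+\alpha\cX+\lambda\cP\,,\qquad \lambda\neq0\,.
\ee
Here $\cX=R^2-4R_{ab}R^{ab}+R_{abcd}R^{abcd}$ and
\be
\cP=12R_a{}^c{}_b{}^dR_c{}^e{}_d{}^fR_e{}^a{}_f{}^b+R_{ab}^{cd}R_{cd}^{ef}R_{ef}^{ab}-12R_{abcd}R^{ac}R^{bd}+8R_a^bR_b^cR_c^a\,.\label{Pdef}
\ee
This is the theory of \cite{BC} without the cubic Lovelock term. The case $\alpha=0$ is that of \cite{FHML}, and in $D=4$ the value of $\alpha$ does not affect the field equations.

Call a curvature tensor \emph{diagonal} if, in some orthonormal frame, its only independent components are the sectional curvatures $K_{ij}=R^{ij}{}_{ij}$ (no sum). We regard $K_{ij}$ as a weight on the edge $ij$ of the complete graph on $D$ vertices. Let $S_\triangle$, $S_{\rm star}$ and $S_{\rm path}$ be the sums of the products of three weights over all triangles $(ij,jk,ki)$, stars $(ij,ik,il)$ and paths $(ij,jk,kl)$. The vertices are distinct and each subgraph is counted once. Let $S_3=\sum_{i<j}K_{ij}^3$, and let $S_{21}$ be the sum of $K_e^2K_{e'}$ over ordered pairs of distinct edges that share a vertex. The four contractions in (\ref{Pdef}) are respectively
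\be
6S_\triangle\,,\qquad 8S_3\,,\qquad 2(S_3+S_{21}+3S_\triangle+S_{\rm path})\,,\qquad 2S_3+3S_{21}+6S_{\rm star}\,.
\ee
All terms that involve fewer than four vertices cancel in $\cP$, and we find
\be
\cP=48\,S_{\rm star}-24\,S_{\rm path}\,.\label{graph}
\ee
In the same language, $R=2\sum_{i<j}K_{ij}$, and $\cX$ is $8$ times the sum of $K_eK_{e'}$ over unordered pairs of disjoint edges.

Let $I^{ab}_{cd}=\delta^a_c\delta^b_d-\delta^a_d\delta^b_c$, and let $\ell(y)$ be the value of $L$ on the curvature $yI$. The field equations on a space of constant curvature $y$ reduce to $h(y)=0$, where \cite{BC}
\be
h(y)\equiv\ell-\frac2Dy\ell'=n(n-1)\Big[y+(n-2)(n-3)\alpha y^2-4(n-2)(n-5)\lambda y^3\Big]-2\Lambda_0\,.\label{h}
\ee
The theory is \emph{critical} if $h(K)=h'(K)=0$ for some $K$. We then introduce the shifted curvature, as in the MacDowell-Mansouri formulation \cite{MM},
\be
F^{ab}_{cd}=R^{ab}_{cd}-KI^{ab}_{cd}\,.
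\ee

To express $L$ through $F$, we differentiate (\ref{graph}) along $I$. Two adjacent edges lie in $D-3$ stars and $2(D-3)$ paths, so their contribution cancels. Two disjoint edges lie in four paths. The derivative of $\cP$ along $I$ is therefore $-12\cX$. This holds for every curvature tensor, because the three quadratic invariants are linearly independent on diagonal ones. The derivatives of $\cX$ and $R$ along $I$ are $2(D-2)(D-3)R$ and $D(D-1)$. Taylor's formula gives
\be
\cP=\cP(F)-12K\cX+12(D-2)(D-3)K^2R-4D(D-1)(D-2)(D-3)K^3\,.\label{shift}
\ee

Thus $L-\lambda\cP(F)$ is an Einstein-Gauss-Bonnet Lagrangian with Gauss-Bonnet coupling $\gamma=\alpha-12\lambda K$. Its field equation is a quadratic polynomial in $F$. The linear and constant parts are multiples of the Einstein tensor of $F$ and of the metric. Evaluating on $F=(y-K)I$ shows that their coefficients are proportional to $h'(K)$ and $h(K)$, since $\cP(F)$ contributes only at order $(y-K)^2$. Both vanish at the critical point. With $\Pi^{abcd}=\partial\cP(F)/\partial F_{abcd}$, the full equations become
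\be
\lambda\Big(\Pi^{acde}R_{bcde}-\tfrac12\delta^a_b\cP(F)-2\nabla_c\nabla_d\Pi^{acd}{}_b\Big)
-\frac\gamma8\,\delta^{ac_1c_2c_3c_4}_{bd_1d_2d_3d_4}F^{d_1d_2}_{c_1c_2}F^{d_3d_4}_{c_3c_4}=0\,.\label{eom}
\ee
In $D=4$ the last term is absent and the critical Lagrangian is just $\lambda\cP(F)+\gamma\cX$.

Now suppose that $F$ is diagonal and supported on three frame directions, with sectional curvatures $k_1,k_2,k_3$ in the planes $23$, $31$, $12$. The last term of (\ref{eom}) vanishes, since it antisymmetrizes four indices. Also $\cP(F)=0$ by (\ref{graph}). The tensor $\Pi$ is diagonal, because it inherits the invariance of $F$ under the reflection of each frame vector. A star or path contributes to $\Pi$ only if two of its edges lie in the triangle $123$. Its third edge then joins the triangle to an outside vertex $A$. The only components of $\Pi$ are therefore
\be
\Pi^{Ai}{}_{Ai}=6T_i\,,\qquad T_1=2k_2k_3-k_1k_2-k_1k_3\quad\hbox{and cyclic}.\label{T}
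\ee
The $T_i$ vanish if and only if $k_1k_2=k_2k_3=k_3k_1$. This means that the $k_i$ are all equal or that two of them vanish. We have obtained the following criterion.

\medskip
\noindent{\it At a critical point in any $D\ge4$, a metric is an exact solution if at every point $F$ is either supported on a non-degenerate two-plane, or is a constant-curvature tensor on a non-degenerate three-plane.}
\medskip

The planes and the magnitude of $F$ may vary from point to point. Metrics of the first type are known in geometry as metrics of conullity two \cite{BKV,GG}.

\section{Isotropic bounce universes in all dimensions}

\subsection{Cosmology in general dimensions}

We take $ds^2=-dt^2+a(t)^2d\Sigma_{n,k}^2$, with slices of constant curvature $k$, and define
\be
H=\frac{\dot a}a\,,\qquad x=\frac{\ddot a}a\,,\qquad y=H^2+\frac k{a^2}\,,\qquad z=x-y=\dot H-\frac k{a^2}\,.
\ee
The sectional curvatures are $K_{0i}=x$ and $K_{ij}=y$, and $\dot y=2Hz$. Formula (\ref{graph}) gives
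\be
\cP=8n(n-1)(n-2)\Big[x^3-3x^2y-\tfrac12(n-3)y^3\Big],
\ee
and hence $L=\ell(y)+\frac2D\ell'(y)z+8\lambda n(n-1)(n-2)z^3$. A variation $\delta N$ of the lapse acts as $\delta H=-H\delta N$ and $\delta\dot H=-\dot H\delta N-\frac d{dt}(H\delta N)$. It yields
\[
L-HL_H-\dot HL_{\dot H}+Ha^{-n}\frac{d}{dt}\big(a^nL_{\dot H}\big)=0\,.
\]
The first two terms of $L$ contribute $h(y)$, and we obtain the Friedmann equation
\be
6Hz\dot z+3nH^2z^2-\frac{3k}{a^2}z^2-2z^3+W(y)=0\,,\qquad W\equiv\frac{h}{8\lambda n(n-1)(n-2)}\,.\label{fried}
\ee
For $k=\alpha=0$ this agrees with the equation of \cite{FHML}. The spatial equations follow from the Bianchi identity where $H\ne0$, and by continuity at isolated zeros of $H$. The coefficient of $y^3$ in $W$ is
\be
c=\tfrac12(6-D)\,.
\ee

By a \emph{regular bounce} we mean a smooth solution defined for all real $t$, with $x$ and $y$ bounded, and with $H(0)=0<\dot H(0)$. All those found below have $a\ge a(0)$. Such a metric is geodesically complete whenever its slices are complete. Indeed, $a^4$ times the squared comoving velocity is conserved along a geodesic, so all components of the tangent vector stay bounded.

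For $k=0$ equation (\ref{fried}) reads
\be
6H\dot H\ddot H+3nH^2\dot H^2-2\dot H^3+W(H^2)=0\,.\label{flat}
\ee
Suppose that the theory is critical with $K=H_0^2>0$. We can then write
\be
W=(H_0^2-y)^2\,(2\sigma^3H_0^2+cy)\,,\label{W}
\ee
where $\sigma$ labels the critical theories. Comparison with (\ref{h}) gives
\be
\lambda=\frac{-H_0^{-4}}{8(D-3)(4\sigma^3-c)}\,,\quad
(D-4)\alpha=\frac{2(c-\sigma^3)H_0^{-2}}{(D-3)(4\sigma^3-c)}\,,\quad
\Lambda_0=\frac{n(n-1)\sigma^3H_0^2}{4\sigma^3-c}\,.\label{couplings}
\ee
If $D=4$ or $\alpha=0$, we must have $\sigma^3=c$.

Substituting $\dot H=\sigma(H_0^2-H^2)$ into (\ref{flat}) leaves the single condition
\be
\varphi(\sigma)\equiv10\sigma^3-3n\sigma^2-c=0\,.\label{phi}
\ee
This proves that (\ref{exact}) is a solution. There is exactly one positive root for $D=4,5,6$, namely $\sigma=1$, $\sigma\approx1.23$ and $\sigma=\frac32$. The first gives the solution of \cite{FHML}. In six dimensions, for example,
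\be
a=a_0\cosh^{2/3}\big(\tfrac32H_0t\big)\,,\qquad \lambda=-\frac1{324H_0^4}\,,\quad\alpha=-\frac1{12H_0^2}\,,\quad\Lambda_0=5H_0^2\,.
\ee
For $D\ge7$ we use the elementary inequality
\be
n^3>162(n-5)\qquad(n>0)\,.\label{ineq}
\ee
It gives $\varphi(n/6)=\frac12(n-5)-\frac1{27}n^3<0$, while $\varphi(0)>0$. There are then two positive roots, $\sigma_1<n/6<\sigma_2$. In all cases $4\sigma^3>c$, so the couplings (\ref{couplings}) are finite. Thus every dimension $D\ge4$ has an exact regular bounce between two de Sitter vacua.

\subsection{Flat bounces require criticality}

We now allow arbitrary couplings and show that \emph{a regular flat bounce exists only if $W$ has the form (\ref{W}) with $\sigma>0$.}

On an interval where $\dot H\neq0$, we may regard $w=\dot H^3$ as a function of $H$. Then (\ref{flat}) becomes
\be
2H\frac{dw}{dH}=2w-3nH^2|w|^{2/3}-W(H^2)\,.\label{weq}
\ee
Suppose that $w\to0$ as $H\to H_1\ne0$, and let $m\ge0$ be the order to which $W(H^2)$ vanishes at $H_1$. Let $M$ be the supremum of $|w|$ within a small distance $\delta$ of $H_1$. Here and below $C,C'$ denote constants. Integrating (\ref{weq}) gives $M\le C(\delta M^{2/3}+\delta^{m+1})$, and Young's inequality gives $M=O(\delta^3+\delta^{m+1})$. If $m\le1$, the last term in (\ref{weq}) therefore dominates the right-hand side. We conclude that
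\be
\dot H^3\sim C(H-H_1)^{m+1},\ \ C\neq0\quad(m=0,1)\,,\qquad\quad \dot H=O(H-H_1)\quad(m\ge2)\,.\label{local}
\ee
The value $H_1$ is reached in finite time for $m\le1$, and only in infinite time for $m\ge2$.

Consider a regular bounce and let $t_1>0$ be the first zero of $\dot H$, if there is one. Equation (\ref{flat}) gives $m\ge1$ there, and $t_1$ is finite, so $m=1$. By (\ref{local}), $H-H(t_1)\sim C'(t-t_1)^3$ with $C'>0$ as $t\uparrow t_1$. Since $H$ is smooth, $\dot H$ is positive again just after $t_1$. Each such zero uses up a root of $W$, so there are finitely many.

Hence $H$ increases to a finite limit $H_+>0$ as $t\to\infty$. Equation (\ref{weq}) grows at most linearly in $w$, so $w$ also has a limit, which must be zero. The approach takes infinite time, so $H_+^2$ is a multiple root of $W$. The same argument applies to the limit $H_-<0$ as $t\to-\infty$. A nonzero polynomial of degree at most three has at most one multiple root, so $H_\pm=\pm H_0$ and (\ref{W}) holds. Finally, (\ref{flat}) at $t=0$ gives $\dot H(0)=\sigma H_0^2$, so $\sigma>0$.

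For the rest of this section we set $H_0=1$. We introduce $\tau$, $v$ and $\zeta$ by
\be
H=\tanh\tau\,,\qquad v=\frac{\dot H^3}{(1-H^2)^3}=\sigma^3+\zeta\tanh\tau\,.
\ee
Then $d\tau/dt=v^{1/3}$, and $v$ is bounded on a regular bounce by (\ref{local}). Equation (\ref{weq}) takes the simple form
\be
\frac{d\zeta}{d\tau}=\frac12B(\sigma^3+\zeta\tanh\tau)\,,\qquad B(v)=12v-3nv^{2/3}-q\,,\qquad q=2\sigma^3+c\,.\label{zeta}
\ee
This equation is regular at the bounce, and time reflection acts on it as $(\tau,\zeta)\to(-\tau,-\zeta)$. The only free datum is $\zeta(0)=3\sigma\ddot H(0)$. Note that $B(\sigma^3)=\varphi(\sigma)$, and that the exact solution is $\zeta\equiv0$.

\subsection{Bounce universes in four, five and six dimensions}

We show that \emph{for $q\ge0$ the only regular flat bounce is (\ref{exact}).} In $D=4,5,6$ we have $c\ge0$, so this covers every $\sigma>0$.

For $q\ge0$ we have $W>0$ on $|H|<1$. A regular bounce therefore has $v>0$ for all $\tau$. With $s=v^{1/3}$, the function
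\[
B/s^2=12s-3n-q/s^2
\]
increases strictly from negative values to $+\infty$. Let $v_+$ be the unique positive zero of $B$.

Suppose that $B(\sigma^3)$ and $\zeta(0)$ are not both zero. After a time reflection, they are both non-negative or both non-positive. We follow the solution for $\tau>0$, using
\be
\frac{dv}{d\tau}=\frac\zeta{\cosh^2\tau}+\frac12B(v)\tanh\tau\,.
\ee
In the first case $\zeta>0$ and $v>v_+$ for small $\tau$. Both quantities then keep increasing, and $dv/d\tau$ is bounded below by a positive constant for $\tau\ge1$. This contradicts the boundedness of $v$.

In the second case $\zeta<0$ and $v<v_+$, and both keep decreasing. Then
\be
\frac{ds}{d\tau}\le\frac16\Big(12s-3n-\frac q{s^2}\Big)\tanh\tau\,,
\ee
which is bounded above by a negative constant for $\tau\ge1$. So $v$ reaches zero at finite $\tau$, again a contradiction. Hence $\varphi(\sigma)=\zeta(0)=0$, as claimed.

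This settles the flat case of the theory with $\alpha=0$, where $\sigma^3=c$. There is no regular bounce for $D\ge6$, since $c\le0$. In $D=4$ it is unique, which is the nonlinear form of the fine tuning noted in \cite{FHML}.

In $D=5$ we have $\varphi=\frac92-12\cdot2^{-2/3}<0$. So every flat bounce reaches $v=0$ at some time $t_*$ on at least one side. By (\ref{local}) with $m=0$, and (\ref{weq}),
\be
|\dot H|\sim C|t-t_*|^{1/2}\,,\qquad |\ddot H|\sim C'|t-t_*|^{-1/2}\,.
\ee
This establishes the singularity seen numerically in \cite{FHML}. Its exponent is exactly $-\frac12$, where the numerical fit gave about $-0.55$.

\subsection{Stable bounce universes in $D\ge7$}

The situation changes when $q<0$. We show that \emph{for $D\ge7$ and $0<\sigma\le\sigma_1$, every flat solution with $H(0)=0$ and}
\be
|\ddot H(0)|<\tfrac13\sigma^2\label{open}
\ee
\emph{is a regular bounce between two de Sitter vacua.} Since the equation itself fixes $\dot H(0)=\sigma$, this is an open set of solutions.

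Put $b=-c/2=\frac14(n-5)$ and $v_m=(n/6)^3$. Then
\[
B(v)=12v-3nv^{2/3}-2\sigma^3+2b
\]
is convex for $v>0$ and decreasing on $(0,v_m]$. Inequality (\ref{ineq}) says that $3b<v_m$. From $\varphi(\sigma_1)=0$ and $n>6\sigma_1$ we get $2b>8\sigma_1^3$, so $\sigma^3<b$. We also have
\be
0\le B(\sigma^3)\le2b\,,\qquad B(\sigma^3+b)<0\,.\label{Bbounds}
\ee
The first pair of inequalities follows from $\sigma\le\sigma_1<n/6$. For the last, put $V=\sigma^3+b<v_m$ and note that $B(V)\le V^{2/3}(14V^{1/3}-3n)$.

Condition (\ref{open}) is $|\zeta(0)|<\sigma^3$. For $\tau\ge0$ we compare $\zeta$ with
\be
\zeta_-=-|\zeta(0)|\,,\qquad \zeta_+=b(1+H)\,.
\ee
On $\zeta_-$ we have $0<v\le\sigma^3$, and so $B(v)\ge B(\sigma^3)\ge0$. Thus $\zeta_-$ is a subsolution of (\ref{zeta}). On $\zeta_+$ we have $v=\sigma^3+bH+bH^2<v_m$. Monotonicity, convexity and (\ref{Bbounds}) give
\be
B(v)\le B(\sigma^3+bH^2)\le(1-H^2)B(\sigma^3)+H^2B(\sigma^3+b)\le2b(1-H^2)=2\frac{d\zeta_+}{d\tau}\,.
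\ee
Thus $\zeta_+$ is a supersolution.

Since $\zeta_-\le\zeta\le\zeta_+$ at $\tau=0$, this holds for all $\tau\ge0$. Together with time reflection, it implies
\be
0<\sigma^3-|\zeta(0)|\le v\le v_m\qquad\hbox{for all real }\tau\,.
\ee
Hence $d\tau/dt$ lies between two positive constants. The solution exists for all $t$, and $H\to\pm1$ and $\dot H\to0$ exponentially as $t\to\pm\infty$. This proves the claim.

Moreover, $B$ is decreasing throughout the range of $v$. For any two of these solutions, $|\zeta_1-\zeta_2|$ therefore cannot grow away from the bounce in either direction. At equal values of $H$,
\be
|v_1-v_2|\le3\sigma\,|\ddot H_1(0)-\ddot H_2(0)|\,.
\ee
In this sense the bounces, including the exact one with $\sigma=\sigma_1$, are nonlinearly stable within flat isotropic cosmology.

\subsection{Open bounce universe in five dimensions}

We return to $\alpha=0$ and show that \emph{the five-dimensional critical theory of \cite{FHML} has a time-symmetric regular bounce with $k=-1$, which approaches de Sitter space as $t\to\pm\infty$.}

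Here $W=\frac12(1-y)^2(2+y)$. With $p=z\dot x$, equation (\ref{fried}) is ${\cal C}=0$, where
\be
{\cal C}=6Hp+3H^2z^2-(2x+y)z^2+W\,.
\ee
Using $\dot y=2Hz$ and $\dot H=x-H^2$, we find $\dot{\cal C}+6H{\cal C}=6H\big(\dot p+6Hp+W+\frac13zW'\big)$. It therefore suffices to impose ${\cal C}=0$ at $t=0$ and to solve
\be
\dot p=-6Hp-\tfrac12(1-y)(2-x-xy)\,,\qquad \dot x=\frac pz\,,\qquad\dot y=2Hz\,,\qquad\dot H=x-H^2\,.\label{system}
\ee
This system is regular for $z>0$.

Let $\epsilon=1-y$ and $s=z/\epsilon$, so that $x=1+\epsilon(s-1)$. The constraint can be written as
\be
6Hs\dot s=3H^2s^2(4s-5)+3s^2-\tfrac32-\epsilon\,G(s)\,,\qquad G(s)=3s^2-2s^3-\tfrac12\,.\label{seq}
\ee
We take the time-symmetric data
\be
H=p=0\,,\qquad s=s_0\in\big[1,\tfrac43\big]\,,\qquad\epsilon=\epsilon_0=\frac{3s_0^2-\frac32}{G(s_0)}\,.
\ee
The function $G$ decreases for $s>1$, and $G(\frac43)>0$. So $\epsilon_0\ge3$ and $a(0)^{-2}=\epsilon_0-1>0$, as required for $k=-1$.

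For $s_0>1$ the solution starts in the region $x>1>y$, and we follow it for $t>0$ as long as it stays there. In this region $H\ge\tanh t$, the variable $y$ increases, and $z>1-y$. Equation (\ref{fried}) gives
\be
12H^2\frac{dz}{dy}=2z-\frac3{a^2}-12H^2-\frac W{z^2}\,.
\ee
Away from $t=0$ it follows that $|dz/dy|\le C(1+z)$. Hence $z$ is a bounded Lipschitz function of $y$. If $z\to0$, then $y\to1$ with $z\le C(1-y)$, and this takes infinite time. The variables $x$ and $H$ are bounded, and $p$ obeys a linear equation. So exactly one of the following happens:
\begin{enumerate}
\item[(i)] $x$ reaches $1$ at a finite time, with $y<1$;
\item[(ii)] $y$ reaches $1$ at a finite time, with $x>1$;
\item[(iii)] the solution stays in the region for all $t>0$.
\end{enumerate}
In case (iii), $\int Hz\,dt$ converges, so $z\to0$. Then $x$, $y$ and $H$ tend to $1$, and $s$ is bounded. The even extension of such a solution is the desired bounce.

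The exit in case (ii) is transverse, because $\dot y>0$. The exit in case (i) is also transverse. Indeed, if $p=0$ at $x=1$, then $\dot p=-\frac12(1-y)^2<0$, so $x$ has a strict local maximum and cannot have come from above. Cases (i) and (ii) therefore define disjoint open subsets of $1<s_0\le\frac43$.

Both subsets are non-empty. For $s_0=1$ we have $x(0)=1$ and $\ddot x(0)<0$, so values slightly above $1$ belong to case (i). For $s_0=\frac43$, put $x_0=x(0)$ and $s=s_0+s_2t^2+\cdots$. At order $t^2$, (\ref{seq}) gives
\be
6s_2=3x_0s_0(4s_0-5)+\epsilon_0G(s_0)>0\,,
\ee
so $s$ initially increases. While $s\ge s_0$ we have $3s^2-\frac32-\epsilon G(s)\ge(\epsilon_0-\epsilon)G(s_0)\ge0$, and (\ref{seq}) gives $\dot s\ge\frac16Hs$. Thus $s$ never returns to $1$, and it cannot remain bounded for all time. This value of $s_0$ belongs to case (ii).

An interval is not the union of two disjoint non-empty open sets, so some $s_0$ belongs to case (iii). The resulting bounce has $x>1$ at all times, and so it is not de Sitter space.

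\section{Black holes and wormbranes in the critical theory}

\subsection{Warped solutions}

We now apply the criterion of section 2, which holds at every critical point, including those with $\alpha=0$. Let $ds_N^2$ be a metric of constant curvature $K$ in $D-d$ dimensions. Let $X$ be a function on it obeying $\nabla_A\nabla_BX=-KXg_{AB}$, such as a linear function on the flat embedding space. Then $\mu=(\nabla X)^2+KX^2$ is constant. Consider
\be
ds^2=ds_N^2+X^2d\Sigma_d^2\,.\label{warp}
\ee
The curvature along $N$ and the mixed curvature $-\nabla_A\nabla_BX/X$ both agree with those of the vacuum. So $F$ is supported on $\Sigma_d$, with sectional curvature $(K_\Sigma-\mu)/X^2$.

It follows that \emph{(\ref{warp}) is an exact solution if $d\Sigma_d^2$ is an arbitrary two-dimensional metric, or a three-dimensional metric of constant curvature.} All the exact solutions of the critical theory in \cite{FHML} are of this form.

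\subsection{AdS black holes}

Let $K=-g^2$, let $\Sigma_d$ be compact and Riemannian, and let $D-d\ge2$. In terms of Minkowski coordinates $u^A$, with $u^2=\eta_{AB}u^Au^B$, we obtain
\be
ds^2=\frac{4\,\eta_{AB}du^Adu^B}{g^2(1-u^2)^2}+r_0^2\Big(\frac{1+u^2}{1-u^2}\Big)^2d\Sigma_d^2\,,\qquad-1<u^2<1\,.\label{bh}
\ee
Here $\mu=-g^2r_0^2$, and the Ricci scalar is
\be
R=-D(D-1)g^2+\frac{d(d-1)(K_\Sigma+g^2r_0^2)}{X^2}\,,\qquad X=r_0\frac{1+u^2}{1-u^2}\,.
\ee
The metric is asymptotically locally AdS as $u^2\to1$. It has a curvature singularity at $u^2=-1$, unless $K_\Sigma\equiv-g^2r_0^2$.

Causal curves project to causal curves in $u$-space. No signal from inside the future light cone of $u=0$ can therefore reach infinity, whereas an outgoing ray from any point outside it does. This cone is an event horizon, with compact sections $S^{D-d-2}\times\Sigma_d$. For $D-d>2$ the horizon expands, and the causal structure is that of the constant-curvature black holes of \cite{Banados}.

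For $D-d=2$ the exterior is static, and with $r=X$ it reads
\be
ds^2=-g^2(r^2-r_0^2)dt^2+\frac{dr^2}{g^2(r^2-r_0^2)}+r^2d\Sigma_d^2\,.
\ee
For constant $K_\Sigma$ these are the black holes of \cite{FHML}. In four dimensions we now see that the horizon can be any closed surface with any metric, at any temperature $T=g^2r_0/(2\pi)$.

Since $\Pi=0$, only the term $\gamma\cX$ contributes to the Wald entropy \cite{Wald} in $D=4$. For $\alpha=0$ we have $\gamma=-1/(2g^2)$, and
\be
S=\frac{\kappa_0\gamma}2\int_\Sigma R_\Sigma=-\frac{\pi\kappa_0}{g^2}\,\chi(\Sigma)\,.
\ee
The entropy depends only on the Euler number of the horizon. It agrees with \cite{FHML} when $K_\Sigma$ is constant.

\subsection{AdS wormbranes}

The couplings (\ref{couplings}) depend on $H_0$ only through $H_0^2$. We may set $H_0^2=-g^2$ and continue (\ref{exact}) to
\be
ds^2=d\rho^2+\big[\cosh(\sigma g\rho)\big]^{2/\sigma}\,\eta_{\mu\nu}dx^\mu dx^\nu\,,\qquad\varphi(\sigma)=0\,.
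\ee
This is an exact smooth wormbrane joining two flat AdS boundaries, in every dimension $D\ge4$.

\section{Inhomogeneous dS bounce universes in $D=4$}

We return to the four-dimensional critical theory with $H_0=1$, and ask which slices the bounce of \cite{FHML} can have. Consider
\be
ds^2=-dt^2+\cosh^2t\;\hat g_{ij}(x)\,dx^idx^j\,.\label{gen}
\ee
The curvature of any three-metric is diagonal in the eigenframe of its Ricci tensor. We show that \emph{(\ref{gen}) is a solution if and only if, at each point, the three sectional curvatures of $\hat g$ in this frame are all equal, or two of them equal $1$.}

By the Gauss-Codazzi equations, $F$ is supported on the slices. Its sectional curvatures are $k_i/a^2$, where $a=\cosh t$ and $k_i+1$ are those of $\hat g$. Sufficiency thus follows from section 2.

For necessity, we vary $\hat g_{ij}\to\hat g_{ij}+2\psi_{ij}(t,x)$ with compact support. The term $\gamma\cX$ is topological and $\cP(F)=0$. By (\ref{T}), only $\delta F^{0i}{}_{0j}=\ddot\psi^i_j+2H\dot\psi^i_j$ contributes. Let $T^j_i$ be the tensor with eigenvalues $T_i$ built from the $k_i$. The variation of the action is proportional to
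\be
\int d^4x\,\frac{\sqrt{\hat g}}a\;T^j_i\big(\ddot\psi^i_j+2H\dot\psi^i_j\big)=3\int d^4x\,\sqrt{\hat g}\;\frac{d^2}{dt^2}\Big(\frac1a\Big)\,T^j_i\psi^i_j\,.
\ee
It vanishes for all $\psi$ only if $T^j_i=0$, which is the stated condition.

An explicit family is obtained from any oriented surface metric $d\Sigma_2^2$:
\be
ds^2=-dt^2+\cosh^2t\,\Big[(d\theta+A)^2+d\Sigma_2^2\Big]\,,\qquad dA=2\,{\rm vol}(\Sigma_2)\,.\label{sasaki}
\ee
The slices are Sasakian. The fiber direction is a Ricci eigenvector, the planes containing it have curvature $1$, and the orthogonal plane has curvature $K_\Sigma-3$. So (\ref{sasaki}) is a solution, with
\be
R=12+\frac{2(K_\Sigma-4)}{\cosh^2t}\,.
\ee
For constant $K_\Sigma$ it is a continuation of the critical Taub-NUT solution of \cite{NUT}. In general it is inhomogeneous and depends on an arbitrary function of two variables.

If $\Sigma_2$ is complete with bounded curvature, the spacetime is geodesically complete and has bounded curvature. It approaches de Sitter space locally as $t\to\pm\infty$. Compact slices are obtained by taking $\Sigma_2$ closed and giving $\theta$ a period equal to twice its area.

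One need not impose even the symmetry along $\theta$. By the Gauss equation, any hypersurface of the unit $S^4$ with a vanishing principal curvature satisfies our condition. The Gauss parametrization \cite{DG,BFZ} produces such a hypersurface from the unit normal bundle of any surface in $S^4$ whose shape operators in all unit normal directions are invertible. The Veronese surface has this property, and hence so does every $C^2$-small deformation of it. Each deformation gives a complete bounce with compact slices.

\section{Conclusions}

We have shown that Einsteinian cubic gravity has an exact regular flat bounce in every dimension $D\ge4$, once its Gauss-Bonnet term is kept. Regular flat bounces occur only at a critical point. They are unique in $D=4,5,6$, and they form stable open families in $D\ge7$. In five dimensions, negative spatial curvature alone removes the singularity found in \cite{FHML}. We also reduced a large sector of the critical equations to an algebraic condition. This gave exact black holes in all dimensions, and a classification of the slices allowed for the four-dimensional bounce.

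Two cases in $D\ge7$ remain open. We have not classified the flat bounces for $\sigma_1^3<\sigma^3<-c/2$, and we have not decided whether the theory with $\alpha=0$ has regular bounces with hyperbolic slices.

Our stability result concerns flat isotropic perturbations only, and we make no claim beyond them. Anisotropic instabilities and strong coupling are known in related cubic theories \cite{PDS,BJ}. The solutions (\ref{warp}) give a further reason for caution. Take $N$ to be hyperbolic space, $X=\cosh(g\rho)$ with $\rho$ the distance from a point, and $\Sigma_2$ Lorentzian. For $\Sigma_2={\rm AdS}_2$ of curvature $-g^2$, this is the vacuum. Changing the metric of $\Sigma_2$ in a small region gives a smooth solution that departs from the vacuum along whole spacelike surfaces at once. Initial data therefore do not determine the general evolution of the critical theory, even locally. It would be interesting to know which of the bounces survive in an extension with a well-posed initial value problem.

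\end{document}
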